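\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title{Secondary terms in the counting function of $\GL_n$-extensions of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global function field containing the finite field $\F_Q$. We count Galois extensions of $K$ with group $\GL_n(\F_Q)$, ordered by the height of the natural representation. For every $n\geq 2$ and every $Q\geq 4n$, we obtain an asymptotic formula with an explicit secondary term and an error term which is smaller by a power of the height. To our knowledge, these are the first secondary terms established for non-solvable Galois groups. The genus of $K$ is arbitrary, and finitely many Frobenius classes may be prescribed.

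The proof uses the geometry of numbers for vector bundles with a Frobenius-semilinear endomorphism. We slice the cusp $n-1$ times. Siegel's mean value theorem shows that the first $n-2$ slicings do not change the count, and the last one produces the secondary term.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a global field and let $G$ be a finite group. Malle's conjecture and its generalisations \cite{ESZ,DY} predict the leading term in the number of $G$-extensions of $K$ of large discriminant or height. Much less is known about the term that comes next.

The basic example is $G=S_3$. Davenport and Heilbronn \cite{DH} found the leading term for cubic number fields of discriminant at most $Y$ in absolute value. The refinement
\begin{equation}\label{roberts}
C_1Y+C_2Y^{5/6}+\OO\big(Y^{5/6-\delta}\big),\qquad C_2<0,
\end{equation}
predicted by Roberts \cite{Rb}, is due to Bhargava, Shankar and Tsimerman \cite{BST} and to Taniguchi and Thorne \cite{TT}. Its analogue over $\F_q(T)$ was investigated by Zhao \cite{Z} and established by Kural \cite{Ku} and Ahlquist \cite{A1}. For $q$ coprime to $6$, it is now known with error $\OO(Y^{1/2+\epsilon})$, see \cite{A2}. For $G=S_4$, Shankar and Tsimerman \cite{ST} obtained a secondary term in the smoothed count over $\mathbb{Q}$; see Chang \cite{C} for quartic algebras over $\F_q[T]$.

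For non-solvable groups, leading terms are known for $S_5$, by Bhargava \cite{B}, and for groups of order prime to $q$ over $\F_q(T)$ with $q$ large, by Landesman and Levy \cite{LL}. In the latter setting, Ma \cite{Ma} recently gave upper bounds for the size of a possible secondary term. However, as far as we know, a secondary term has not been found for any non-solvable group over any global field. We refer to the introduction of \cite{Ma} for an account of this problem. Our goal is to find the secondary term for linear groups of every rank, in their defining characteristic.

Fix $n\geq2$ and a prime power $Q$, and put $G=\GL_n(\F_Q)$. Let $q$ be any power of $Q$, and let $K$ be the function field of a smooth, projective, geometrically connected curve $C$ of genus $g$ over $\F_q$. A continuous representation $\rho\colon\Gal(K^{\mathrm{sep}}/K)\to G$ cuts out a Galois cover $\pi\colon C'\to C$, and we set
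\begin{equation}\label{height}
M_\rho=\big(\pi_*\OO_{C'}\otimes_{\F_Q}\F_Q^n\big)^{\Gal(C'/C)},\qquad H(\rho)=q^{-\deg M_\rho}.
\end{equation}
Here $M_\rho$ is a vector bundle of rank $n$, and $H$ is the height of Ellenberg, Satriano and Zureick-Brown \cite{ESZ} attached to the dual of the natural representation of $G$. For $X=q^h$ we define
\[
\mathcal{F}(X)=\{\rho\colon\Gal(K^{\mathrm{sep}}/K)\to G \text{ surjective}:\ H(\rho)=X\}/\text{conjugation}.
\]
No restriction is placed on the ramification, which may be wild.

Write $Z(u)$ for the zeta function of $C$, put $\zeta(s)=Z(q^{-s})$, and let $J=\#\mathrm{Pic}^0(C)$. We use the notation
\[
[i]=\frac{Q^i-1}{Q-1},\qquad \alpha=n(Q-1),\qquad \theta=\frac{n}{[n]},\qquad \gamma=\frac{Jq^{1-g}}{q-1}.
\]
Sums over $z$ run over the complex solutions of $z^{[n]}=q^n$, so that $\abs{z}=q^\theta$. For such a $z$ we put $y_i=z^{[i]}q^{-i}$. In particular, $y_0=1$.

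\begin{theorem}\label{mainthm}
Let $n\geq 2$ and $Q\geq 4n$. For $X=q^h$ with $h\geq1$, we have
\[
\#\mathcal{F}(X)=C_1X^{\alpha}+C_2(h)X^{\alpha-1+\theta}+\OO\big(X^{\alpha-1}(\log X)^n\big),
\]
where
\[
C_1=(Q-1)\gamma\,\frac{\zeta(2)\zeta(3)\cdots\zeta(n)}{\zeta(\alpha)\zeta(\alpha+1)\cdots\zeta(\alpha+n-1)}
\]
and
\begin{equation}\label{C2}
C_2(h)=\frac{(Q-1)\gamma\, q^{(n-1)(1-g)}}{[n]}\sum_{z}\Big(\frac{z}{\abs z}\Big)^{h}\,
\frac{\prod_{i=1}^{n-1}Z(y_i)}{\prod_{i=0}^{n-1}Z(q^{1-\alpha}y_i/z)}.
\end{equation}
The real number $C_2(h)$ depends only on $h$ modulo $[n]$, and its mean over a period is strictly negative. If $K=\F_q(T)$, then $C_2(h)<0$ for every $h$.
\end{theorem}

The case $n=Q=2$, where $G\simeq S_3$, lies outside our range, but it provides a check on the constants. Substituting $n=Q=2$, $g=0$ and $Y=X^2$ gives the exponents in \eqref{roberts}, together with exactly the coefficients of \cite[Theorem 1.1]{A1} in all three residue classes.

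We can also impose splitting conditions. Let $\Sigma$ be a finite set of places of $K$, with a conjugacy class $\mathcal{C}_P\subseteq G$ for each $P\in\Sigma$, and put $\abs\Sigma=\prod_{P\in\Sigma}\abs P$. Let $\mathcal{F}_\Sigma(X)$ consist of the $\rho\in\mathcal{F}(X)$ which, at each $P\in\Sigma$, are unramified with Frobenius in $\mathcal{C}_P$.

\begin{theorem}\label{splitthm}
Under the assumptions of Theorem \ref{mainthm},
\[
\#\mathcal{F}_\Sigma(X)=C_{1,\Sigma}X^{\alpha}+C_{2,\Sigma}(h)X^{\alpha-1+\theta}+\OO\big(\abs\Sigma^{2+\epsilon}X^{\alpha-1}(\log X)^n\big),
\]
where
\[
C_{1,\Sigma}=C_1\prod_{P\in\Sigma}\bigg(\frac{\#\mathcal{C}_P}{\#G}\prod_{i=0}^{n-1}\frac{1-\abs P^{-1-i}}{1-\abs P^{-\alpha-i}}\bigg),
\]
and $C_{2,\Sigma}(h)$ is obtained by inserting the factors \eqref{localfactor} into the sum \eqref{C2}.
\end{theorem}

We stress that the extensions are ordered by the height \eqref{height}, and that the method is specific to the defining characteristic. We prove nothing about the ordering by discriminant, or about $Q<4n$.

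\subsection{Outline}
Section \ref{prel} collects facts about vector bundles on $C$. In Section \ref{frob}, we replace $\rho$ by the pair $(M_\rho,\varphi)$, where $\varphi$ is induced by the $Q$-th power map. For a fixed bundle $M$, the possible $\varphi$ are the sections of a vector bundle, so that we are faced with a lattice point problem. We also compute the local averages needed later.

Section \ref{count} contains the main argument, and the exponent $\theta$ can be anticipated as follows. Suppose that $M$ has degree $-h$ and contains a line bundle $L$ of degree $-m$. If $\rho$ is irreducible, then $L,\varphi L,\dots,\varphi^{n-1}L$ are generically independent, which forces $m\geq h/[n]$. Among all bundles, those containing such an $L$ have density of order $q^{nm-h}$. Thus, a part of the cusp of density about $X^{\theta-1}$ carries no irreducible $\rho$.

This observation is not enough for a proof. For $n\geq3$, the number of lattice points differs from the volume on a much larger part of the cusp, and one has to show that these differences cancel. We prove that, apart from a negligible set, $\varphi$ has Hessenberg form with respect to the first steps of the Harder--Narasimhan filtration. The contributions of the various depths then telescope, see \eqref{telescope}.

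In Section \ref{sieve}, we sieve for maximality and prove both theorems.

\subsection{Relation to earlier work}
Slicing the cusp, and sieving by passing to larger lattices, are techniques of Bhargava, Shankar and Tsimerman \cite{BST}. The use of exact lattice point counts to evaluate the slices over a function field appears, for binary cubic forms, in \cite{A1}. The explanation of a secondary term by an empty part of the cusp appears in the works of Zhao \cite{Z}, Kural \cite{Ku} and Hough \cite{Ho}. The parametrisation by semilinear maps is classical \cite{Ka}. For counts of wildly ramified extensions with abelian or two-step nilpotent Galois group, see \cite{La,DY,GS}.

\subsection{Conventions}
Implied constants may depend on $K$, $n$, $Q$ and $\epsilon$. For a divisor $d$ we write $\abs d=q^{\deg d}$, and $x_+=\max(x,0)$ for real $x$. The \emph{mass} of a collection of objects is the number of isomorphism classes, each weighted by the inverse of the order of its automorphism group. Subbundles are always saturated.

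\section{Preliminaries}\label{prel}

Let $b_x$ be the number of effective divisors of degree $x$ on $C$, and put
\[
a(x)=b_xq^{-x}-\gamma\qquad(x\in\mathbb{Z}).
\]
Then $a(x)=-\gamma$ for $x<0$, while Riemann--Roch gives $a(x)=-Jq^{-x}/(q-1)$ for $x>2g-2$. Hence $a(x)\ll q^{-x_+}$. For $1<\abs u<q$, we have
\begin{equation}\label{laurent}
\sum_{x\in\mathbb{Z}}a(x)u^x=\Big(Z(u/q)-\frac{\gamma}{1-u}\Big)+\frac{\gamma}{1-u}=Z(u/q),
\end{equation}
where the two parts come from $x\geq0$ and $x<0$.

For a vector bundle $V$, we write $\chi(V)=\deg V+(1-g)\operatorname{rk}V$, and we let $s(V)$ be the number of nonzero global sections of $V$. By the Siegel mass formula \cite{DR,HN}, the bundles of rank $l$ and any given degree have mass
\begin{equation}\label{mass}
\beta_l=\frac{J}{q-1}\,q^{(l^2-1)(g-1)}\zeta(2)\cdots\zeta(l).
\end{equation}
The bundles equipped with a subbundle isomorphic to $A$, with quotient isomorphic to $B$, have mass
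\begin{equation}\label{extmass}
\frac{\#\mathrm{Ext}^1(B,A)}{\#\mathrm{Hom}(B,A)\,\#\Aut A\,\#\Aut B}=\frac{q^{-\chi(\sHom(B,A))}}{\#\Aut A\,\#\Aut B}.
\end{equation}
We also need Siegel's mean value theorem. If $E$ runs over the bundles of rank $l\geq2$ and a given degree, then
\begin{equation}\label{siegel}
\sum_E\frac{q^{-\chi(E)}s(E)}{\#\Aut E}=\beta_l.
\end{equation}
Indeed, sorting the sections by their divisor of zeros and using \eqref{extmass}, the left-hand side becomes $q^{(2l-1)(g-1)}\zeta(l)\beta_{l-1}$. For $l=1$, the formula \eqref{siegel} fails, and $a(x)$ measures the failure.

If the Harder--Narasimhan slopes of a bundle, listed with multiplicity, are $-m_1\geq\dots\geq-m_l$, then we call $m=(m_1,\dots,m_l)$ its \emph{type}. The $m_i$ are rational numbers with denominators at most $l$.

\begin{lemma}\label{types}
There is a constant $c>0$ such that the following holds for bundles of rank at most $n$.
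\begin{enumerate}
\item The bundles of type $m$ have mass $\ll q^{-\sum_{j<i}(m_i-m_j)}$. Each of them has a filtration with line bundle quotients of degrees $-m_i+\OO(1)$.
\item Let $F$ be the absolute $Q$-th power Frobenius of $C$, let $A$ and $B$ have types $m$ and $m'$, and put $V=\sHom(F^*A,B)$. Then
\[
\#H^0(V)\ll q^{\sum_{i,j}(Qm_j-m'_i)_+}.
\]
If all $Qm_j-m_i'<-c$, then $H^0(V)=0$. If $r$ is a divisor and all $Qm_j-m_i'\geq\deg r+c$, then $H^1(V(-r))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The mass bound follows from \eqref{mass} and \eqref{extmass}. Up to twisting by line bundles, there are finitely many semistable bundles of rank at most $n$, which gives the filtration. It follows that $V$ is filtered by line bundles of degrees $Qm_j-m_i'+\OO(1)$, and Riemann--Roch gives (2).
\end{proof}

\section{Frobenius modules and maximality}\label{frob}

A \emph{Frobenius module} over an $\F_Q$-algebra or $\F_Q$-scheme is a coherent module with an additive endomorphism $\varphi$ satisfying $\varphi(\lambda v)=\lambda^Q\varphi(v)$. A submodule is \emph{stable} if $\varphi$ preserves it. Over a field, the module is \emph{\'etale} if the image of $\varphi$ spans it. We use the following form of Lang's theorem, see \cite[Proposition 4.1.1]{Ka}.

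\begin{theorem}\label{katz}
Let $\kappa\supseteq\F_Q$ be a field. The functor $V\mapsto(\kappa^{\mathrm{sep}}\otimes_{\F_Q}V)^{\Gal(\kappa^{\mathrm{sep}}/\kappa)}$ is a dimension-preserving equivalence from continuous finite-dimensional Galois representations over $\F_Q$ to \'etale Frobenius modules over $\kappa$. Its inverse takes the $\varphi$-fixed vectors over $\kappa^{\mathrm{sep}}$.
\end{theorem}

Over a finite field, the \'etale modules of dimension $n$ therefore correspond to the conjugacy classes $\mathcal{C}\subseteq G$. We denote them by $S_{\mathcal{C}}$, and note that $\#\Aut S_{\mathcal{C}}=\#G/\#\mathcal{C}$.

By a \emph{pair} we mean a Frobenius module $(M,\varphi)$ on $C$ with $M$ a vector bundle of rank $n$. Thus $\varphi$ is an arbitrary section of $\sHom(F^*M,M)$. The pair is a \emph{model} of $\rho$ if its generic fibre is \'etale and corresponds to $\rho$. It is \emph{surjective} if it is a model of a surjective $\rho$, in which case its automorphism group is $\F_Q^\times$.

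\begin{lemma}\label{maximal}
The models of $\rho$ are the stable subsheaves of rank $n$ of $M_\rho$, and their types satisfy $m_1\geq0$. The representation $\rho$ is unramified at $P$ with Frobenius in $\mathcal{C}$ if and only if the fibre of $M_\rho$ at $P$ is $S_{\mathcal{C}}$. Any pair with an \'etale fibre at $P$ is a model of some $\rho$, and agrees with $M_\rho$ at $P$.
\end{lemma}
\begin{proof}
A vector in the generic fibre lies in the stalk of $M_\rho$ at $P$ precisely when its coordinates are integral above $P$, that is, when its $\varphi$-orbit is bounded. Hence $M_\rho$ contains every model. Since $\pi^*M_\rho$ embeds in a trivial bundle, its subsheaves have degree at most zero.

If a pair has an \'etale fibre at $P$, then $\det\varphi$ is a unit at $P$, and the fixed vectors of $\varphi$ form a finite \'etale scheme over $\OO_{C,P}$. Thus $\rho$ is unramified, with Frobenius class given by the fibre. Enlarging the lattice would lower the valuation of $\det\varphi$, so the lattice is maximal at $P$. Conversely, if $\rho$ is unramified at $P$, then $M_\rho$ has an \'etale fibre by \'etale descent.
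\end{proof}

For a Frobenius module $S$ of finite cardinality, let $\mu(S)$ be the M\"obius invariant of its lattice of stable submodules. Thus
\begin{equation}\label{mobius}
\sum_{S'\subseteq S}\mu(S')=\sum_{S'\subseteq S}\mu(S/S')=\one_{S=0}.
\end{equation}
As for any finite lattice, $\mu(S)=0$ unless $S$ is the sum of its minimal stable submodules. Since the lattice is modular, Crapo's complementation theorem \cite{Cr} states that for every stable $S'\subseteq S$,
\begin{equation}\label{crapo}
\mu(S)=\#\{\text{stable complements of }S'\}\cdot\mu(S')\mu(S/S').
\end{equation}
For a torsion module on $C$, the invariant $\mu$ is multiplicative over the places. A minimal module supported at $P$ is killed by $P$. Hence, if $M'\subseteq M$ are two models and $\mu(M/M')\neq0$, then $M/M'$ is a direct sum of quotients of fibres of $M$.

Accordingly, for a module $S$ of dimension $n$ over a finite field of order $R$, we define
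\[
W(S;u)=\sum_{k=0}^nW_k(S)u^k=\sum_{N\subseteq S\text{ stable}}\mu(S/N)u^{\dim S/N}.
\]
By \eqref{crapo} and induction, a module of dimension $k$ has $\abs\mu\leq R^{k(k-1)/2}$. The product of this bound with the number of subspaces of codimension $k$ is the $k$-th elementary symmetric function of $1,R,\dots,R^{n-1}$. Therefore
\begin{equation}\label{Wbound}
\abs{W_k(S)}\leq R^{nk}.
\end{equation}

\subsection{Local averages}
Let $\kappa\supseteq\F_Q$ be a finite field of order $R$. We identify a Frobenius module structure on $\kappa^n$ with the matrix whose columns are the $\varphi(e_j)$.

Let $0\leq k\leq n-1$ and $t=(t_1,\dots,t_k)$, where $t_j\in\kappa$ for $j<k$ and $t_k\in\kappa^{n-k}$. We define $\mathcal{H}(t)$ to be the set of matrices in which the part of the $j$-th column below the diagonal is $(t_j,0,\dots,0)$ for $j<k$, and is $t_k$ for $j=k$. For $k=0$ this is the set of all matrices. For $k=n-1$ it is the set of Hessenberg matrices with subdiagonal $t$.

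\begin{lemma}\label{average}
Let $w$ be a function of the isomorphism class of an $n$-dimensional Frobenius module over $\kappa$. There is a polynomial $\widehat w(x_1,\dots,x_{n-1})$, of degree at most one in each variable, such that for all $k$ and $t$ the mean of $w$ on $\mathcal{H}(t)$ is the value of $\widehat w$ at
\[
x_{n-j}=\one_{t_j=0}\quad(j\leq k),\qquad x_{n-j}=R^{j-n}\quad(j>k).
\]
The coefficients of $\widehat w$ are $\ll\max\abs w$.
\end{lemma}
\begin{proof}
For $k=n-1$, rescaling $e_2,\dots,e_n$ in turn shows that the mean depends only on which $t_j$ vanish. This defines $\widehat w$ by interpolation on $\{0,1\}^{n-1}$.

We continue by downward induction on $k$. A change of basis among $e_{k+1},\dots,e_n$ brings $t_k$ into the form $(*,0,\dots,0)$; nothing is needed if $k=0$. Then $\mathcal{H}(t)$ is the disjoint union of equally large sets of the same kind with $k+1$ in place of $k$, indexed by $t_{k+1}\in\kappa^{n-k-1}$. The mean of $\one_{t_{k+1}=0}$ is $R^{k+1-n}$, as required.
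\end{proof}

Suppose that $k=n-1$ and that no $t_j$ vanishes. Then $e_1,\varphi e_1,\dots,\varphi^{n-1}e_1$ is a basis. The module is thus $\kappa\{\varphi\}/\kappa\{\varphi\}f$, where $\kappa\{\varphi\}$ is the twisted polynomial ring and $f$ is monic of degree $n$. We will use twice the following fact:
\begin{equation}\label{uniform}
\text{with the first $n-1$ columns fixed, the map from the last column to $f$ is a bijection.}
\end{equation}
It holds because $\varphi^ne_1$ is a fixed vector plus a fixed nonzero multiple of $\varphi(e_n)$.

\begin{lemma}\label{Wlemma}
We have $\widehat W(x;u)=(1-u)\prod_{i=1}^{n-1}(1-ux_i)$.
\end{lemma}
\begin{proof}
We must show that on Hessenberg matrices with subdiagonal $t$, the mean of $W$ is $(1-u)^{1+\#\{j:\,t_j=0\}}$.

Assume first that no $t_j$ vanishes. The quotients of $\kappa\{\varphi\}/\kappa\{\varphi\}f$ correspond to the monic right divisors of $f$. A monic $f'$ of degree $l\leq n$ divides a proportion $R^{-l}$ of all $f$. By \eqref{uniform}, the mean is therefore $\sum_{l\leq n}\mu_lR^{-l}u^l$, where $\mu_l$ is the sum of $\mu(\kappa\{\varphi\}/\kappa\{\varphi\}f')$ over the monic $f'$ of degree $l$. Summing \eqref{mobius} over all monic polynomials of degree $e$ gives $\sum_{l\leq e}\mu_lR^{e-l}=\one_{e=0}$. Hence $\mu_0=1$, $\mu_1=-R$ and $\mu_l=0$ for $l\geq2$, and the mean is $1-u$.

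If some $t_j$ vanishes, then the matrix is block triangular, with a uniformly distributed upper right block. Let $V'\subseteq V$ and $V''=V/V'$ be the modules given by the diagonal blocks. By induction, it suffices to show that the mean of $W(V)$ over the upper right block is $W(V')W(V'')$.

Fix stable $N'\subseteq V'$ and $N''\subseteq V''$, with quotients $S'$ and $S''$. There are $R^{\dim N''\dim S'}$ subspaces $N\subseteq V$ with $N\cap V'=N'$ and image $N''$. Each is stable with probability $R^{-\dim N''\dim S'}$, since stability prescribes the component of the block which maps $N''$ to $S'$. Given that $N$ is stable, the component from $S''$ to $S'$ is still uniformly distributed. The same count then shows that $S'$ has on average one stable complement in $V/N$. By \eqref{crapo}, the mean contribution of $(N',N'')$ is $\mu(S')\mu(S'')u^{\dim S'+\dim S''}$, which proves the claim.
\end{proof}

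\begin{lemma}\label{cheb}
Suppose that $t_1,\dots,t_k$ are nonzero. Among the matrices in $\mathcal{H}(t)$ with any prescribed first $k$ columns, the proportion isomorphic to $S_{\mathcal{C}}$ is $\#\mathcal{C}/\#G+\OO(R^{-1})$.
\end{lemma}
\begin{proof}
Choose the columns $k+1,\dots,n-1$ one at a time, changing basis as in the proof of Lemma \ref{average}. With probability $1-\OO(R^{-1})$, all the resulting $t_j$ are nonzero, and then $f$ is uniformly distributed by \eqref{uniform}. The number of $f$ giving $S_{\mathcal{C}}$ is the number of generators of $S_{\mathcal{C}}$ divided by $\#\Aut S_{\mathcal{C}}$. The stable subspaces of $S_{\mathcal{C}}$ are \'etale, so by Theorem \ref{katz} there are $\OO(1)$ of them. Hence there are $R^n+\OO(R^{n-1})$ generators.
\end{proof}

\section{Counting Frobenius modules}\label{count}

From now on, $Q\geq4n$. Since $n[i]/[n]<n/Q\leq1/4$ for $i<n$, we have
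\begin{equation}\label{ysize}
q^{-i}<\abs{y_i}<q^{-i+1/4}\qquad(1\leq i\leq n-1).
\end{equation}

Let $r$ be a reduced effective divisor. For each $P\leq r$, let $w_P$ be a function as in Lemma \ref{average} over the residue field at $P$, with $\abs{w_P}\leq1$. We give a pair the weight $w=\prod_Pw_P$, evaluated on its fibres. Let $I(h;w)$ be the weighted mass of the surjective pairs of degree $-h$.

\begin{prop}\label{paircount}
For every integer $h$, we have
\begin{align*}
I(h;w)={}&\gamma\,\zeta(2)\cdots\zeta(n)\,q^{\alpha h}\prod_{P\leq r}\widehat w_P\big(\abs P^{-1},\dots,\abs P^{1-n}\big)\\
&+\frac{\gamma q^{(n-1)(1-g)}}{[n]}\sum_z(q^{\alpha-1}z)^h\prod_{i=1}^{n-1}Z(y_i)\prod_{P\leq r}\widehat w_P\big(y_1^{\deg P},\dots,y_{n-1}^{\deg P}\big)\\
&+\OO\big(\abs r^{2+\epsilon}(1+\abs h)^nq^{(\alpha-1)h}\big).
\end{align*}
\end{prop}

The proof occupies this section. For a sequence $m_1,m_2,\dots$, we write
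\[
\tau_j=Qm_j-m_{j+1}.
\]

\subsection{The shape of the cusp}
We call a type of rank $n$ \emph{linked} if $m_1\geq0$ and $\tau_j\geq-c$ for all $j<n$. The type of a surjective pair is linked. Indeed, $m_1\geq0$ by Lemma \ref{maximal}, and if $\tau_j<-c$, then the Harder--Narasimhan filtration has a step of rank $j$, which is stable by Lemma \ref{types}. There are $\ll(1+\abs h)^{n-1}$ linked types of degree $-h$.

\begin{lemma}\label{upper}
Let $m$ be a linked type of degree $-h$. The mass of all pairs of type $m$ is
\[
\ll q^{(\alpha-1)h+nm_1-\delta(m)},\qquad\text{where}\quad\delta(m)=\max_{j<n}\big(\min(\tau_j,\,h-nm_{j+1})\big)_+.
\]
\end{lemma}
\begin{proof}
We have $\sum_{i,j}(Qm_j-m_i)=\alpha h$ and $\sum_{j<i}(m_{j+1}-m_j)=h-nm_1$. By Lemma \ref{types}, the mass is therefore bounded by a constant times $q$ to the power
\[
\sum_{i,j}(Qm_j-m_i)_+-\sum_{j<i}(m_i-m_j)=(\alpha-1)h+nm_1-\sum_{j<i}\big(\min(m_i,Qm_j)-m_{j+1}\big).
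\]
Every term in the last sum is at least $-c$. Fix $j$. If $Qm_j<m_n$, then the term with $i=n$ equals $\tau_j$. Otherwise, the terms with this $j$ add up to $\sum_{i>j}(m_i-m_{j+1})\geq h-nm_{j+1}$.
\end{proof}

As $nm_1\leq h$, we obtain $I(h;w)\ll(1+\abs h)^{n-1}q^{\alpha h}$. Fix a sufficiently large constant $c_0\geq c+2g$. If $h/2<\deg r+c_0$, then $q^h\ll\abs r^2$, and every term in Proposition \ref{paircount} is absorbed by the error term. We may thus assume that
\[
h/2\geq\deg r+c_0.
\]
We call a quantity \emph{negligible} if it is $\ll\abs rh^nq^{(\alpha-1)h}$, and we set
\[
T=\frac{h}{2n}.
\]

The \emph{depth} of a pair of degree $-h$ is the number $k$ of indices with $m_j\leq T$. Note that $k\leq n-1$. We call the pair \emph{standard} if the following two conditions hold.
\begin{enumerate}
\item[(S1)] We have $nm_1>\deg r+c_0$, and $\tau_j<nm_1$ for $j<k$.
\end{enumerate}
This implies that $m_{j+1}>3nm_j$ for $j<k$. The Harder--Narasimhan filtration therefore begins with $M_1\subset\dots\subset M_k$, where $L_j=M_j/M_{j-1}$ is a line bundle of degree $-m_j$. Put $E=M/M_k$.
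\begin{enumerate}
\item[(S2)] We have $\varphi(M_j)\subseteq M_{j+1}$ for $j<k$, and the induced maps $t_j\colon L_j^Q\to L_{j+1}$, for $j<k$, and $t_k\colon L_k^Q\to E$ are nonzero.
\end{enumerate}
Every pair of depth zero is standard. For any standard pair we have $m_n\leq h<2nm_{k+1}$, so that
\begin{equation}\label{long}
Qm_{k+1}-m_n>2nm_{k+1}>h.
\end{equation}
By (S2) and \eqref{long}, standard pairs have linked types.

\begin{lemma}\label{nonstandard}
The surjective pairs which are not standard have negligible mass.
\end{lemma}
\begin{proof}
By Lemma \ref{upper}, we may discard the types with $nm_1\leq\deg r+c_0$ or $\delta(m)\geq nm_1$. For the remaining types and every $j<n$,
\begin{equation}\label{dichotomy}
\tau_j<nm_1\qquad\text{or}\qquad m_{j+1}>2T-m_1.
\end{equation}
Let $j<k$. The second alternative is then impossible, so (S1) holds. Now apply \eqref{dichotomy} to $j+1$. Either alternative gives $m_{j+2}>2m_{j+1}-m_1$, and hence
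\[
m_{j+2}-Qm_j>m_{j+1}-(n+1)m_1>nm_1>c.
\]
By Lemma \ref{types}, there is no nonzero map $F^*M_j\to M/M_{j+1}$. Finally, if $t_j=0$ for some $j\leq k$, then $M_j$ is stable, which is impossible for a surjective pair. Thus (S2) holds.
\end{proof}

\begin{lemma}\label{nonsurjective}
The standard pairs which are not surjective have negligible mass.
\end{lemma}
\begin{proof}
We use Tur\'an's sieve. Fix $M$ and the restriction of $\varphi$ to $M_k$. Then $\varphi$ ranges over a coset of $H^0(\sHom(F^*E,M))$. Put $\ell=\lfloor nm_{k+1}-c/2\rfloor$, so that $\ell\asymp h$. By \eqref{long} and Lemma \ref{types}, the coset is equidistributed modulo the sum of any two distinct places of degree $\ell$.

The divisors of zeros of $t_1,\dots,t_k$ have degree $\OO(h)$. Hence there are $\gg q^\ell/\ell$ places $P$ of degree $\ell$ at which no $t_j$ vanishes. Fix a class $\mathcal{C}$. The events that the fibre at such a $P$ is $S_{\mathcal{C}}$ are pairwise independent, and have probability $\gg1$ by Lemma \ref{cheb}. By Chebyshev's inequality, the probability that none of them occurs is $\ll\ell q^{-\ell}\ll hq^{-nm_1}$.

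Outside this proportion of $\varphi$, Lemma \ref{maximal} shows that the pair is a model of a representation whose image meets every conjugacy class. By Jordan's theorem, no proper subgroup of $G$ does so. We conclude by Lemma \ref{upper}.
\end{proof}

It remains to evaluate the weighted mass of the standard pairs.

\subsection{Slicing}
Fix a bundle $M$ of depth $k$ satisfying (S1), and nonzero maps $t=(t_1,\dots,t_k)$. Let $\mathcal{P}\subseteq\sHom(F^*M,M)$ be the bundle of maps preserving $M_1,\dots,M_k$. It is filtered by $\sHom(F^*E,M)$ and by the line bundles $L_j^{-Q}L_i$ with $i\leq j\leq k$, whose degrees are at least $(Q-1)m_1$. By (S1) and \eqref{long}, we have $H^1(\mathcal{P})=H^1(\mathcal{P}(-r))=0$.

Consequently, exactly $q^{\chi(\mathcal{P})}$ maps $\varphi$ satisfy (S2) with the given $t$. In local bases adapted to the filtration, their fibres are equidistributed in $\prod_{P\leq r}\mathcal{H}(t\bmod P)$. We apply Lemma \ref{average} and expand the product of the $\widehat w_P$ into monomials. The mean weight of these $\varphi$ then takes the form
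\begin{equation}\label{expand}
\sum_{d_1,\dots,d_{n-1}\leq r}\eta(d_1,\dots,d_{n-1})\prod_{j\leq k}\one_{t_j\text{ vanishes on }d_j}\prod_{j>k}\abs{d_j}^{j-n},
\end{equation}
where the effective divisor $d_j$ consists of the places at which the monomial contains $x_{n-j}$. The coefficients $\eta$ are independent of $k$, $M$ and $t$, and $\sum\abs\eta\ll\abs r^\epsilon$.

We fix $d_1,\dots,d_{n-1}$. Let $B_k$ be the mass of the standard pairs of depth $k$, weighted by the corresponding term of \eqref{expand} without its coefficient. To compute it, put
\[
\nu_j=\chi\big(\sHom(M/M_j,L_j)\big),\qquad\chi_j=\chi\big(L_j^{-Q}\otimes M/M_j\big).
\]
These numbers depend only on $h,m_1,\dots,m_j$, and
\begin{equation}\label{euler}
\begin{gathered}
\chi(\mathcal{P})=\alpha h+n^2(1-g)-\sum_{j\leq k}\chi_j,\qquad\nu_1=h-nm_1+(n-1)(1-g),\\
\chi_j+\nu_{j+1}=(n-j)\tau_j+(2n-2j-1)(1-g).
\end{gathered}
\end{equation}
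For $k\geq1$ and any line bundles $\bL=(L_1,\dots,L_k)$ of degrees $-m_1,\dots,-m_k$, define
\[
\omega(\bL)=\frac{q^{\alpha h+n^2(1-g)-\nu_1}}{(q-1)^k}\prod_{j<k}q^{-\chi_j-\nu_{j+1}}s\big(L_j^{-Q}L_{j+1}(-d_j)\big)\prod_{j>k}\abs{d_j}^{j-n}.
\]
The Harder--Narasimhan filtration is unique, so \eqref{extmass} gives
\begin{equation}\label{Bk}
B_k=\sum_{\bL}\omega(\bL)\sum_{E}\frac{q^{-\chi_k}}{\#\Aut E}\sum_{0\neq t_k\in H^0(L_k^{-Q}\otimes E(-d_k))}1.
\end{equation}
Here $\bL$ satisfies (S1) and $m_1,\dots,m_k\leq T$. The bundle $E$ has rank $n-k$ and degree $m_1+\dots+m_k-h$, and all its slopes are less than $-T$.

Let $B_k'$ be the sum \eqref{Bk} over the following larger range. On $\bL$, we impose only $m_1,\dots,m_k\leq T$. We allow all $E$ of the given rank and degree, but we require the line subbundle of $E$ generated by $t_k$ to have degree less than $-T$. We also define
\[
A_k=\beta_{n-k}\abs{d_k}^{k-n}\sum_{\bL:\ m_1,\dots,m_k\leq T}\omega(\bL)\quad(k\geq1),\qquad
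A_0=\beta_nq^{\alpha h+n^2(1-g)}\prod_{j=1}^{n-1}\abs{d_j}^{j-n}.
\]

\begin{lemma}\label{complete}
The differences $B_k'-B_k$, for $1\leq k\leq n-1$, and $B_0-(A_0-A_1)$ are negligible.
\end{lemma}
\begin{proof}
A line bundle $L$ satisfies $s(L)\ll q^{\deg L}$. Hence $\omega(\bL)$ vanishes unless $\tau_1,\dots,\tau_{k-1}\geq0$, and \eqref{euler} gives
\begin{equation}\label{omegabound}
\omega(\bL)\ll q^{(\alpha-1)h+nm_1-\tau_1-\dots-\tau_{k-1}}.
\end{equation}
The unrestricted sum over $E$ and $t_k$ in \eqref{Bk} is $\OO(1)$. This follows from \eqref{siegel} if $k\leq n-2$, and from the bound on $s(L)$ if $k=n-1$. By \eqref{omegabound}, the $\bL$ which violate (S1) therefore contribute a negligible amount.

Next, consider the terms of $B_k'$ in which $E$ has type $e$ with $e_1\leq T$. For such a type,
\[
D:=\sum_i(e_i-e_1)\geq h-nT=h/2.
\]
In particular, $E$ has rank at least two. We must have $e_2\leq Qm_k+c$, since otherwise $t_k$ would generate the first Harder--Narasimhan step of $E$, which has degree at least $-T$. By Lemma \ref{types}, the number of $t_k$ is thus $\ll q^{\chi_k+\sum_{i\geq3}(e_i-e_2)}$, and the type $e$ contributes $\ll q^{-D}$ to the sum over $E$. Summing over the types gives $\ll h^nq^{-h/2}$. Since $nm_1\leq h/2$, the total is negligible by \eqref{omegabound}.

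For the last assertion, we remove the common factor $q^{\alpha h+n^2(1-g)}\prod_j\abs{d_j}^{j-n}$. Then $A_0-B_0$ is the mass of the bundles with $m_1\leq T$, while $A_1$ is the mass of the bundles equipped with a line subbundle of degree at least $-T$. A bundle has no such subbundle if $m_1>T$, and exactly one if $m_1\leq T<m_2$.

Suppose that $m_2\leq T$. Every such subbundle receives a nonzero map from a fixed line bundle of degree $-\lfloor T\rfloor-2g$, so their number is $\ll q^{\sum_j(T-m_j)_+}$. Using $(T-m_j)_+\leq m_n-m_j$ for $j\geq3$, we find
\[
\sum_j(T-m_j)_+-\sum_{j<i}(m_i-m_j)\leq-2h+nm_1+(n-2)m_2+2T\leq-h-n(T-m_1).
\]
By Lemma \ref{types}, these bundles contribute $\ll h^nq^{-h}$ to both masses.
\end{proof}

We now come to the cancellation. Let $1\leq k\leq n-2$. By \eqref{siegel}, dropping the condition on $t_k$ from $B_k'$ gives exactly $A_k$. The terms added are those in which $t_k$ generates a line subbundle $L_{k+1}\subseteq E$ of degree at least $-T$. By \eqref{extmass}, the bundles $E$ equipped with a subbundle isomorphic to $L_{k+1}$ have mass $q^{-\nu_{k+1}}\beta_{n-k-1}/(q-1)$. Hence the added terms sum to exactly $A_{k+1}$, and $B_k'=A_k-A_{k+1}$. By Lemma \ref{complete}, up to a negligible error,
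\begin{equation}\label{telescope}
\sum_{k=0}^{n-1}B_k=A_0+\big(B_{n-1}'-A_{n-1}\big).
\end{equation}

\subsection{The secondary term}
For $k=n-1$, the bundle $E=L_n$ has rank one. Its degree $-m_n$ is automatically less than $-T$. The relation $\sum_jm_j=h$ reads
\[
[n]m_1=h+\sum_{j=1}^{n-1}[n-j]\tau_j.
\]
Put $x_j=\tau_j-\deg d_j$. Instead of $L_1,\dots,L_n$, we sum over $L_1$ and over the line bundles $L_j^{-Q}L_{j+1}(-d_j)$, which have degrees $x_j$. The sum of $s(L)$ over the line bundles of degree $x$ is $(q-1)b_x$. Using \eqref{euler} and $\chi_{n-1}=\tau_{n-1}+1-g$, we obtain
\begin{equation}\label{difference}
B_{n-1}'-A_{n-1}=\gamma q^{(n-1)(1-g)}q^{(\alpha-1)h}\prod_{j=1}^{n-1}\abs{d_j}^{j-n}\sum_{m_1,x_1,\dots,x_{n-2}}q^{nm_1}a(x_{n-1})\prod_{j=1}^{n-2}b_{x_j}q^{-(n-j)x_j},
\end{equation}
where the sum is restricted by $m_1,\dots,m_{n-1}\leq T$.

We claim that this restriction can be removed. Including the factors in front, each term is $\ll q^{(\alpha-1)h+nm_1-\sum_j(\tau_j)_+}$, and it vanishes unless $\tau_1,\dots,\tau_{n-2}\geq0$. Consider a nonzero term with $m_j>T$ for some $j<n$. Then $m_1>0$. If all $\tau_l\leq2nm_1$, then $m_{l+1}\geq2nm_l>0$ for all $l$, so that $m_n>2nT=h$, which is absurd. Hence some $\tau_l$ exceeds $2nm_1$, and
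\[
nm_1-\sum_j(\tau_j)_+\leq-\frac{nm_1}{2}-\frac14\sum_j(\tau_j)_+.
\]
These terms therefore sum to $\OO(q^{(\alpha-1)h})$, as claimed.

The unrestricted sum in \eqref{difference} equals $\Phi\big(h+\sum_j[n-j]\deg d_j\big)$, where
\begin{equation}\label{Phi}
\Phi(l)=\sum_{m\in\mathbb{Z}}\ \sum_{x_1,\dots,x_{n-2}\geq0}q^{nm}\,a\Big([n]m-l-\sum_{j=1}^{n-2}[n-j]x_j\Big)\prod_{j=1}^{n-2}b_{x_j}q^{-(n-j)x_j}.
\end{equation}
The mean of $z^e$ over $z$ is $q^{nm}$ if $e=[n]m$, and is zero if $[n]\nmid e$. Taking the argument of $a$ as a summation variable and using \eqref{laurent}, we get
\begin{equation}\label{Phiz}
\Phi(l)=\frac1{[n]}\sum_zz^l\prod_{i=1}^{n-1}Z(y_i).
\end{equation}
All sums converge absolutely by \eqref{ysize}. By \eqref{mass}, the right-hand side of \eqref{telescope} is thus, up to a negligible error,
\[
\gamma\,\zeta(2)\cdots\zeta(n)q^{\alpha h}\prod_{j=1}^{n-1}\abs{d_j}^{j-n}+\frac{\gamma q^{(n-1)(1-g)}}{[n]}\sum_z(q^{\alpha-1}z)^h\prod_{i=1}^{n-1}Z(y_i)\prod_{j=1}^{n-1}y_{n-j}^{\deg d_j}.
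\]
Multiplying by $\eta(d_1,\dots,d_{n-1})$ and summing reassembles the polynomials $\widehat w_P$. Together with Lemmas \ref{nonstandard} and \ref{nonsurjective}, this proves Proposition \ref{paircount}.\qed

\section{Sieving for maximality}\label{sieve}

We prove the asymptotic formulas in Theorems \ref{mainthm} and \ref{splitthm} together, the first being the case $\Sigma=\emptyset$. For $P\in\Sigma$, let $\lambda_P$ be the indicator function of $S_{\mathcal{C}_P}$. By Lemma \ref{maximal}, the set $\mathcal{F}_\Sigma(q^h)$ is in bijection with the isomorphism classes of surjective pairs $M'$ of degree $-h$ which have these fibres at $\Sigma$ and satisfy $M'=M_\rho$. The last condition is automatic at the places in $\Sigma$, and by \eqref{mobius},
\[
\one_{M'=M_\rho}=\sum_{M'\subseteq M\subseteq M_\rho}\mu(M/M'),
\]
where $M$ is stable. We interchange the sums over $M'$ and $M$. Since a surjective pair has $Q-1$ automorphisms, we obtain
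\begin{equation}\label{sieveid}
\#\mathcal{F}_\Sigma(q^h)=(Q-1)\sum_{d}I\Big(h-\deg d;\ \prod_{P\in\Sigma}\lambda_P\prod_{P\leq d}W_{k_P}\Big).
\end{equation}
Here $d=\sum_Pk_PP$ runs over the effective divisors supported outside $\Sigma$ with all $k_P\leq n$, and $W_{k_P}$ is evaluated on the fibre at $P$.

We apply Proposition \ref{paircount} to every term of \eqref{sieveid}. By \eqref{Wbound}, the weight is at most $\abs d^n$, so the total error is
\[
\ll\abs\Sigma^{2+\epsilon}h^nq^{(\alpha-1)h}\sum_d\abs d^{n+3-(\alpha-1)}.
\]
This sum converges, since $\alpha-n-4\geq4n^2-2n-4\geq8$.

The sums of the two explicit terms over $d$ are absolutely convergent Euler products. By Lemma \ref{Wlemma}, the factor at $P\notin\Sigma$ is
\[
\prod_{i=0}^{n-1}\big(1-\abs P^{-\alpha-i}\big)\quad\text{in the first term,}\qquad\prod_{i=0}^{n-1}\Big(1-(q^{1-\alpha}y_i/z)^{\deg P}\Big)\quad\text{in the second.}
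\]
For $\Sigma=\emptyset$, this gives $C_1$ and $C_2(h)$.

At $P\in\Sigma$, the factor in the first term is instead the proportion of all matrices isomorphic to $S_{\mathcal{C}_P}$. By the orbit-stabiliser theorem, this is $(\#\mathcal{C}_P/\#G)\prod_{i=1}^n(1-\abs P^{-i})$, which gives $C_{1,\Sigma}$. In the second term, the summand in \eqref{C2} is multiplied by
\begin{equation}\label{localfactor}
\prod_{P\in\Sigma}\frac{\widehat\lambda_P\big(y_1^{\deg P},\dots,y_{n-1}^{\deg P}\big)}{\prod_{i=0}^{n-1}\big(1-(q^{1-\alpha}y_i/z)^{\deg P}\big)}.
\end{equation}
This proves Theorem \ref{splitthm}, and the asymptotic formula in Theorem \ref{mainthm}.

\subsection{The sign of the secondary term}
Averaging \eqref{C2} over a period leaves only the term $z=q^\theta$. By \eqref{ysize}, every zeta value in this term is a convergent Euler product with a positive argument, except for $Z(y_1)$, where $q^{-1}<y_1<q^{-3/4}$. By Weil's Riemann hypothesis, the polynomial $(1-u)(1-qu)Z(u)$ is positive on $[0,q^{-1/2})$. Hence $Z(y_1)<0$, and the mean of $C_2(h)$ is negative.

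Finally, let $K=\F_q(T)$. Then $-a(x)=\min(q,q^{-x})/(q-1)$ is positive and nonincreasing. By \eqref{Phi}, the function $-\Phi(l)$ is positive and nondecreasing, and $\Phi(l+[n])=q^n\Phi(l)$. Expanding the denominator in \eqref{C2} and using \eqref{Phiz}, we see that $C_2(h)$ is a positive multiple of
\[
\sum_{d_0,\dots,d_{n-1}\geq0}\ \prod_{i=0}^{n-1}\mu(d_i)\abs{d_i}^{1-\alpha-i}\cdot\Phi\Big(h+\sum_{i=0}^{n-1}([i]-1)\deg d_i\Big),
\]
where $\mu$ is now the M\"obius function on effective divisors. The term with all $d_i=0$ is $\Phi(h)<0$. In any other term, the value of $\abs\Phi$ is at most $\abs{\Phi(h)}\prod_i\abs{d_i}^n$. These terms therefore contribute at most $(\zeta(\alpha-n-1)^n-1)\abs{\Phi(h)}$ in absolute value. Since $\alpha-n-1\geq5n+1$, we have
\[
\zeta(\alpha-n-1)^n\leq(1-2^{-5n})^{-2n}<2.
\]
Thus $C_2(h)<0$ for every $h$, which completes the proof of Theorem \ref{mainthm}.\qed

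\begin{thebibliography}{ESZ}
\bibitem[A1]{A1} V. Ahlquist, ``On the counting function of cubic function fields,'' Preprint, 2025, arXiv:2504.12160.
\bibitem[A2]{A2} V. Ahlquist, ``Averages of Artin characters and their relation to the Davenport--Heilbronn theorem,'' Preprint, 2026, arXiv:2610.01837.
\bibitem[B]{B} M. Bhargava, ``The density of discriminants of quintic rings and fields,'' \textit{Ann. of Math.}, vol. 172, pp. 1559--1591, 2010.
\bibitem[BST]{BST} M. Bhargava, A. Shankar, and J. Tsimerman, ``On the Davenport--Heilbronn theorems and second order terms,'' \textit{Invent. Math.}, vol. 193, pp. 439--499, 2013.
\bibitem[C]{C} K. Chang, ``Hurwitz spaces, Nichols algebras, and Igusa zeta functions,'' Preprint, 2023, arXiv:2306.10446.
\bibitem[Cr]{Cr} H. Crapo, ``The M\"obius function of a lattice,'' \textit{J. Combin. Theory}, vol. 1, pp. 126--131, 1966.
\bibitem[DH]{DH} H. Davenport and H. Heilbronn, ``On the density of discriminants of cubic fields. II,'' \textit{Proc. Roy. Soc. London Ser. A}, vol. 322, pp. 405--420, 1971.
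\bibitem[DR]{DR} U. V. Desale and S. Ramanan, ``Poincar\'e polynomials of the variety of stable bundles,'' \textit{Math. Ann.}, vol. 216, pp. 233--244, 1975.
\bibitem[DY]{DY} R. Darda and T. Yasuda, ``Counting torsors for wild abelian groups,'' Preprint, 2025, arXiv:2505.12784.
\bibitem[ESZ]{ESZ} J. S. Ellenberg, M. Satriano, and D. Zureick-Brown, ``Heights on stacks and a generalized Batyrev--Manin--Malle conjecture,'' \textit{Forum Math. Sigma}, vol. 11, e14, 2023.
\bibitem[GS]{GS} F. Gundlach and B. Seguin, ``Counting two-step nilpotent wildly ramified extensions of function fields,'' Preprint, 2025, arXiv:2502.18207.
\bibitem[HN]{HN} G. Harder and M. S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \textit{Math. Ann.}, vol. 212, pp. 215--248, 1975.
\bibitem[Ho]{Ho} R. Hough, ``Equidistribution of bounded torsion CM points,'' \textit{J. Anal. Math.}, vol. 138, pp. 765--797, 2019.
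\bibitem[Ka]{Ka} N. M. Katz, ``$p$-adic properties of modular schemes and modular forms,'' in \textit{Modular functions of one variable III}, Lecture Notes in Math., vol. 350, Springer, 1973, pp. 69--190.
\bibitem[Ku]{Ku} M. Kural, ``The geometry of secondary terms in arithmetic statistics,'' Preprint, 2025, arXiv:2504.17909.
\bibitem[La]{La} T. Lagemann, ``Distribution of Artin--Schreier extensions,'' \textit{J. Number Theory}, vol. 132, pp. 1867--1887, 2012.
\bibitem[LL]{LL} A. Landesman and I. Levy, ``Homological stability for Hurwitz spaces and applications,'' Preprint, 2025.
\bibitem[Ma]{Ma} Z. Y. Ma, ``Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\F_q[t]$,'' Preprint, 2026, arXiv:2611.23721.
\bibitem[Rb]{Rb} D. Roberts, ``Density of cubic field discriminants,'' \textit{Math. Comp.}, vol. 70, pp. 1699--1705, 2001.
\bibitem[ST]{ST} A. Shankar and J. Tsimerman, ``Secondary terms in the counting functions of quartic fields,'' I and II, Preprints, 2025.
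\bibitem[TT]{TT} T. Taniguchi and F. Thorne, ``Secondary terms in counting functions for cubic fields,'' \textit{Duke Math. J.}, vol. 162, pp. 2451--2508, 2013.
\bibitem[Z]{Z} Y. Zhao, \textit{On sieve methods for varieties over finite fields}. Ph.D. dissertation, University of Wisconsin--Madison, 2013.
\end{thebibliography}
\end{document}
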